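# Sharp Gaussian tails for the gaps of β-ensembles with an arbitrary convex potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a prescribed bulk gap of a β-ensemble, measured in mean spacings, exceeds $g$ with probability $\exp(-(\beta\pi^2/16+o(1))g^2)$ throughout the range $1\ll g\ll N$. This holds for every $\beta>0$ and uniformly over all convex potentials, with no regularity assumption. A version normalised by expectations holds up to the edge. We also determine exactly when Johnston's Gaussian tail bound holds, and we find the asymptotic size of the largest bulk gap for every $\beta>0$.

## 1. Introduction

Fix $\beta>0$. Call $V$ *admissible* if it is a finite convex function on an open interval $J\subset\mathbb R$ that tends to $+\infty$ at both ends of $J$. Set $V=+\infty$ off $J$. For $J=\mathbb R$ this is the class of potentials in [J]. The β-ensemble is the law with density

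$$
p_N(\lambda)\propto \mathbf 1\{\lambda_1<\dots<\lambda_N\}\prod_{p<q}(\lambda_q-\lambda_p)^\beta\exp\Big(-\frac{\beta N}{2}\sum_pV(\lambda_p)\Big).
$$

The equilibrium measure $\mu$ is the probability measure minimising

$$
\mathcal I(\sigma)=-\iint\log|x-y|\,d\sigma(x)d\sigma(y)+\int V\,d\sigma .
$$

Write $\rho$, $F$ and $Q$ for its density, distribution function and quantile function. We consider three normalisations of the $i$-th gap:

$$
s_i=N\mu([\lambda_i,\lambda_{i+1}]),\qquad
\tilde g_i=N\rho(Q(i/N))(\lambda_{i+1}-\lambda_i),\qquad
g_i=\frac{\lambda_{i+1}-\lambda_i}{d_i},
$$

where $d_i=\mathbb E[\lambda_{i+1}-\lambda_i]$. The first is the usual unfolded gap. An index $i$ is in the *$\delta$-bulk* if $\delta N\le i\le(1-\delta)N$. Throughout,

$$
\alpha=\beta\pi^2/16 .
$$

### Previous results

For the GUE, Tao [T] proved $\mathbb P(\tilde g_i\ge g)\le C_\delta e^{-g/4}$ for $g\ll\log\log N$ and predicted Gaussian decay. The best fixed-index bound I know of is due to Johnston [J, Theorem 2.7]. In the $\delta$-bulk it reads

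$$
\mathbb P(g_i\ge g)\le C\exp(-c\min\{g^2,Ng\})\qquad(g\ge0),\tag{1.1}
$$

with constants depending on $\beta,\delta,V$. It assumes that, for every $\delta$,

$$
\frac1{L_\delta N}\le d_i\le \frac{L_\delta}N\quad\text{for all $N$ and all $i$ in the $\delta$-bulk.}\tag{1.2}
$$

In [J], hypothesis (1.2) is deduced from gap universality [EY] when $\beta\ge1$ and $V\in C^4$. For the GUE, the minimum in (1.1) is improved there to $g^2$. No matching lower bound is given.

The constant $\alpha$ was predicted by Dyson [D]. Valkó and Virág [VV] established it, with lower-order terms, for the hole probability of the limiting $\mathrm{Sine}_\beta$ process. That result gives no information at finite $N$ when $g$ grows with $N$ at a prescribed rate. Local laws for general $\beta$ [BMP, P] concern fixed energies, require smooth potentials, and do not identify this constant.

The largest bulk gap is understood for $\beta=2$, by Ben Arous and Bourgade [BB], Feng and Wei [FW], and Charlier [C]. Their proofs use the determinantal structure.

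### New results

**Theorem 1.** Let $\beta>0$ and $\delta\in(0,1/2]$. There are $C,c,m_0>0$, depending only on $\beta$ and $\delta$, such that the following hold for every admissible $V$, every $N$, and every $i$ in the $\delta$-bulk.

(a) $\mathbb P(s_i\ge g)\le Ce^{-cg^2}$ for all $g\ge0$.

(b) If $m:=\min\{g,N/g\}\ge m_0$, then

$$
\Big|\log\mathbb P(s_i\ge g)+\frac{\beta\pi^2}{16}g^2\Big|\le \frac{Cg^2}{\log m}.
$$

In particular $V$ may have corners and may depend on $N$.

**Corollary 2.** Fix $\beta>0$ and an admissible $V$ for which $\rho$ is continuous in the interior of its support. This holds if $V'$ is locally Hölder. Then, uniformly in the $\delta$-bulk,

$$
\log\mathbb P(\tilde g_i\ge g)=-(\alpha+o(1))g^2\qquad\text{as } g\to\infty,\ g/N\to0 .
$$

For the GUE this gives the rate $\pi^2g^2/8$ in Tao's question. The same asymptotics hold for $g_i$ whenever $\mathbb E\tilde g_i\to1$. That convergence is known for $\beta\ge1$ and $V\in C^4$ (see [J, §1.3 and Appendix A], based on [EY]), and I do not prove it more generally.

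The next theorem uses an expectation normalisation that needs no such input. It also allows $i=o(N)$.

**Theorem 3.** For $\beta,\eta>0$ there is $m_1=m_1(\beta,\eta)$ such that, for every admissible $V$, all $1\le i<N$, and every integer $g$ with $m_1\le g\le\min\{i,N-i\}/m_1$,

$$
\Big|\log\mathbb P\big(\lambda_{i+1}-\lambda_i\ge\mathbb E[\lambda_{i+g}-\lambda_i]\big)+\alpha g^2\Big|\le\eta g^2 .
$$

We can also say exactly when Johnston's bound is true.

**Theorem 4.** Fix $\beta>0$ and an admissible $V$. The following are equivalent:

1. $\rho$ is essentially bounded on compact subsets of the interior of its support.
2. (1.2) holds for every $\delta\in(0,1/2)$.
3. (1.1) holds for every $\delta\in(0,1/2)$.

These conditions hold if $V'$ is locally Hölder, and they fail for $V(x)=|x|$. If they hold and $\liminf_{|x|\to\infty}V(x)/x^2>0$, then $\mathbb P(g_i\ge g)\le Ce^{-cg^2}$ in the $\delta$-bulk for all $g\ge0$.

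**Theorem 5.** Let $\beta>0$ and $0<a<b<1$. For any sequence of admissible potentials,

$$
\frac{1}{\sqrt{\log N}}\max_{aN\le i\le bN}s_i\longrightarrow\frac{4}{\pi\sqrt\beta}\quad\text{in probability.}
$$

For $\beta=2$ this agrees with the leading term $\sqrt{32\log N}/(2\pi)$ in [BB, FW, C].

### Method

Conditionally on all other particles, a block of consecutive particles is again a β-ensemble with an admissible potential. We therefore first prove macroscopic estimates that are uniform over all admissible potentials (Sections 2 and 3). These use the classical energy method [BG, SS].

We then apply the estimates to nested blocks (Section 4). Iterating mean-field bounds through conditioning is an idea of Bauerschmidt, Bourgade, Nikula and Yau [BBNY], who used it for the planar Coulomb gas. The key point here is that the equilibrium densities of two successive blocks differ by a real-analytic function, however rough $V$ is. The proof of Theorem 3 also uses the Prékopa–Leindler argument of [J].

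### Conventions

Unless stated otherwise, $C,c>0$ depend only on $\beta$ and $\delta$, and may change from line to line. Put

$$
U^\sigma(z)=-\int\log|z-y|\,d\sigma(y),\qquad \mathcal E(\sigma)=\int U^\sigma d\sigma .
$$

Let $\sigma$ be a compactly supported signed measure on $\mathbb C$ with mass zero and finite energy. Then $\mathcal E(\sigma)=\frac1{2\pi}\int|\nabla U^\sigma|^2$. Green's formula and Cauchy–Schwarz give

$$
\Big(\int f\,d\sigma\Big)^2\le\frac{\mathcal E(\sigma)}{2\pi}\int_{\mathbb C}|\nabla f|^2\tag{1.3}
$$

for continuous $f$ that vanish at infinity and have $\nabla f\in L^2(\mathbb C)$.

The density $p_N$ is log-concave, so every nonzero linear functional $X$ of $\lambda$ has a log-concave density. We use three standard consequences [LV, J]:

- Grünbaum's inequality: $\mathbb P(X\ge\mathbb EX)\ge1/e$ and $\mathbb P(X\le\mathbb EX)\ge1/e$.
- The function $t\mapsto\mathbb P(X\ge t)$ is log-concave.
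- If $X\ge0$, then $\mathbb P(X\ge t\,\mathbb EX)\le e^{1-t}$.

## 2. Equilibrium measures of convex potentials

By [ST, Theorems I.1.3 and IV.1.10], the support of $\mu$ is a nondegenerate compact interval in $J$. Moreover, for some constant $c_V$, the function

$$
\zeta=2U^\mu+V-c_V
$$

is nonnegative a.e. on $\mathbb R$ and zero a.e. on the support.

In Sections 2 and 3 we make an affine change of variable so that the support is $[-1,1]$. For $x=\cos\theta$ and $t=\cos\varphi$ with $\theta,\varphi\in(0,\pi)$, define

$$
\begin{aligned}
G(x,t)&=\log\frac{1-xt+\sqrt{(1-x^2)(1-t^2)}}{|x-t|}\\
&=\frac12\log\Big(1+\frac{\sin\theta\sin\varphi}{\sin^2\frac{\theta-\varphi}2}\Big)
=2\sum_{k\ge1}\frac{\sin k\theta\,\sin k\varphi}{k}.
\end{aligned}
$$

By the last expression, $\kappa_t(x)=G(x,t)/(\pi\sqrt{1-t^2})$ is a probability density on $(-1,1)$.

The next lemma is a form of the classical formula for $\rho$. We include a proof because we assume no smoothness.

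**Lemma 2.1.** We have

$$
\rho(x)=\frac1{2\pi^2}\int_{(-1,1)}G(x,t)\,V''(dt).
$$

In particular $\rho=\int\kappa_t\,\omega(dt)$ for a probability measure $\omega$ on $(-1,1)$.

*Proof.* The potential of the arcsine law on $[a-r,a+r]$ is at most $\log(2/r)$, with equality on that interval. Integrating $\zeta\ge0$ against this law gives

$$
\frac1\pi\int_0^\pi V(a+r\cos\theta)\,d\theta+2\log\frac2r\ge c_V,
$$

with equality at $(a,r)=(0,1)$. Since $V$ is Lipschitz near $[-1,1]$, we may differentiate at this point. Writing

$$
w_k=\frac1{2\pi}\int_0^\pi V'(\cos\theta)\cos k\theta\,d\theta,
$$

we obtain the Mhaskar–Saff equations $w_0=0$ and $w_1=1$.

Let $T_k(\cos\theta)=\cos k\theta$ and $S_k(\cos\theta)=\sin k\theta/\sin\theta$. For $k\ge1$ and $|y|\le1$,

$$
-\int_0^\pi\log|\cos\theta-y|\cos k\theta\,d\theta=\frac\pi kT_k(y).
$$

Integrate $\zeta(\cos\theta)=0$ against $\cos k\theta$, and integrate the $V$ term by parts. This gives $2\int T_k\,d\mu=w_{k+1}-w_{k-1}$.

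Since $S_0=0$, $S_1=1$ and $S_{k+1}-S_{k-1}=2T_k$, induction and another integration by parts give, for $k\ge1$,

$$
\int S_k\,d\mu=w_k=\frac1{2\pi k}\int_{(-1,1)}\sin(k\arccos t)\,V''(dt).
$$

Also $\int G(x,t)S_k(x)\,dx=\frac\pi k\sin(k\arccos t)$. So $\mu$ and the asserted density have the same moments. ∎

For an interval $I$ and a function $f$, write $f_I$ for the Lebesgue average of $f$ on $I$, and put

$$
\operatorname{osc}_If=\Big(\frac1{|I|}\int_I|f-f_I|^2\Big)^{1/2}.
$$

**Lemma 2.2.** The following hold uniformly in $V$.

(i) $\rho(x)\ge c\sqrt{1-x^2}$ and $\|\rho\|_{3/2}\le C$. Consequently $\mu(I)\le C|I|^{1/3}$ for intervals $I$, and $|U^\mu(z)-U^\mu(x)|\le C|z-x|^{1/3}$ for $x\in\mathbb R$, $z\in\mathbb C$.

(ii) $\zeta=0$ on $[-1,1]$, and $\zeta(x)\ge\frac12(|x|-3)_+$ everywhere.

(iii) Let $\eta\in(0,1/2)$. If $I\subset Q([\eta,1-\eta])$ is an interval with $\gamma=\mu(I)\le\gamma_0(\eta)$, then

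$$
c\gamma^3\le|I|\le C_\eta\gamma,\qquad \operatorname{osc}_I\rho\le\frac{C_\eta}{\log(1/\gamma)}\,\rho_I .
$$

*Proof.* (i) By Lemma 2.1, it suffices to prove the first two bounds for each $\kappa_t$. The second formula for $G$ gives $G\ge\frac14\sin\theta\sin\varphi$, which is the lower bound.

For the upper bound let $\psi=|\theta-\varphi|$, so that $\sin\theta\le\sin\varphi+\psi$.

- If $\psi\le\sin\varphi$, then $\sin\theta\le2\sin\varphi$ and $G\le\log(\pi/\psi)$.
- If $\psi>\sin\varphi$, then $\sin\theta\le2\psi$ and $G\le\pi^2\sin\theta\sin\varphi/(2\psi^2)$.

In both cases $\kappa_t(\cos\theta)\sin\theta\le C(1+\log(\pi/\psi))$. By Hölder's inequality,

$$
\int\kappa_t^{3/2}\,dx\le C\int_0^\pi(1+\log(\pi/\psi))^{3/2}(\sin\theta)^{-1/2}\,d\theta\le C.
$$

The two consequences also follow from Hölder's inequality. For the second, note that by scaling the $L^3(\mathbb R)$ norm of $y\mapsto\log(|z-y|/|x-y|)$ is at most $C|z-x|^{1/3}$.

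(ii) By (i), $\zeta$ is continuous on $J$, so the a.e. statements about it hold everywhere. On $J\cap(1,\infty)$ we have, as distributions,

$$
\zeta''\ge2\int\frac{d\mu(y)}{(x-y)^2}\ge\frac2{(x+1)^2}.
$$

Since $\zeta(1)=0$ and $\zeta\ge0$, we get $\zeta'(x)\ge1-2/(x+1)$. This is at least $1/2$ for $x\ge3$. The left side is symmetric.

(iii) By (i), $I$ is at distance at least $c\eta^3$ from $\pm1$, and the bounds on $r=|I|$ follow. By Minkowski's inequality it remains to show, for small $r$ and all $t$, that

$$
\operatorname{osc}_I\kappa_t\le C_\eta(\kappa_t)_I/\log(1/r).
$$

Suppose $\operatorname{dist}(t,I)\ge\sqrt r$. Since $|\kappa_t'(x)|=(\pi|x-t|\sqrt{1-x^2})^{-1}$, we have $\operatorname{osc}_I\kappa_t\le C_\eta\sqrt r$, while $(\kappa_t)_I\ge c_\eta$.

Suppose instead $\operatorname{dist}(t,I)<\sqrt r$. On $I$ we have $G(x,t)=-\log|x-t|+O_\eta(1)$. So $G(\cdot,t)$ has average at least $\frac14\log(1/r)$ on $I$. Its oscillation is at most $C_\eta$, because the $L^2$ oscillation of $\log|x|$ on intervals is bounded by an absolute constant. ∎

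## 3. Macroscopic estimates, uniformly in the potential

In this section the ensemble has $n\ge2$ particles. Let $L=\frac1n\sum_p\delta_{\lambda_p}$. Let $\tilde L$ be obtained from $L$ by spreading each atom uniformly over the circle in $\mathbb C$ of radius $h=n^{-5}$ around it. Put

$$
\mathcal D=\mathcal E(\tilde L-\mu)\ge0,\qquad \Delta=\sup_x|L((-\infty,x])-F(x)| .
$$

**Lemma 3.1.** (a) For every event $A$,

$$
\mathbb P(A)\le\exp\Big(Cn\log n-\frac\beta2\inf_A\Big[n^2\mathcal D+\frac n2\sum_p\zeta(\lambda_p)\Big]\Big).
$$

(b) Let $q_1,\dots,q_n$ be probability densities on $[-1,1]$ with $\|q_p\|_{3/2}\le C_0$, and let $\mu^*$ be their average. Suppose the increasing rearrangement of a sample from $\bigotimes_pq_p$ lies in $A$ almost surely. Then

$$
\mathbb P(A)\ge\exp\Big(-\frac\beta2n^2\mathcal E(\mu^*-\mu)-Cn\log n\Big),
$$

where $C$ also depends on $C_0$.

*Proof.* The unordered particles have density $Z^{-1}e^{-\beta H/2}$ on $\mathbb R^n$, where

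$$
H=-\sum_{p\ne q}\log|\lambda_p-\lambda_q|+n\sum_pV(\lambda_p).
$$

Since $-\log|z|$ is superharmonic,

$$
n^2\mathcal E(\tilde L)\le-\sum_{p\ne q}\log|\lambda_p-\lambda_q|+n\log(1/h).
$$

Substitute $V=\zeta+c_V-2U^\mu$ in $H$. Using the Hölder bound on $U^\mu$ and the identity $\mathcal I(\mu)=c_V-\mathcal E(\mu)$, we obtain

$$
H\ge n^2\mathcal I(\mu)+n^2\mathcal D+n\sum_p\zeta(\lambda_p)-Cn\log n.\tag{3.1}
$$

Under $\bigotimes q_p$, the mean of $H$ is

$$
n^2\mathcal I(\mu^*)-\sum_p\mathcal E(q_p)=n^2\mathcal I(\mu)+n^2\mathcal E(\mu^*-\mu)+O(n).
$$

Also $\int q_p\log q_p\le2\int q_p^{3/2}\le C$. So for any set $B$ carrying $\bigotimes q_p$, Jensen's inequality gives

$$
\log\int_Be^{-\beta H/2}\ge-\frac\beta2n^2\big(\mathcal I(\mu)+\mathcal E(\mu^*-\mu)\big)-Cn.\tag{3.2}
$$

By Lemma 2.2(ii), $\int e^{-\beta n\zeta/4}dx\le C$. Hence (3.1), together with (3.2) for $q_p=\rho$, shows that

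$$
\log Z=-\tfrac\beta2n^2\mathcal I(\mu)+O(n\log n).
$$

Now (a) follows from (3.1), using half of the $\zeta$ term for integrability. Part (b) follows from (3.2). ∎

**Lemma 3.2.** For $0<\varepsilon\le1$,

$$
\mathbb P(\Delta>\varepsilon)\le\exp(Cn\log n-c\varepsilon^5n^2).
$$

*Proof.* We may assume that $\varepsilon^5n$ is large, since otherwise the bound is trivial. If $\Delta>\varepsilon$, there is an open interval $I\subset[-1,1]$ with $L(I)\le\mu(I)-\varepsilon$.

Choose $w=c\varepsilon^3$ so that every interval of length $w$ has $\mu$-mass at most $\varepsilon/4$. Let $I'$ be $I$ with a piece of length $w$ removed at each end. Put $f(z)=(1-\operatorname{dist}(z,I')/w)_+$. Then

$$
\int f\,d(\mu-\tilde L)\ge\frac\varepsilon2-\frac hw\ge\frac\varepsilon4,\qquad\int|\nabla f|^2\le\frac Cw .
$$

By (1.3), $\mathcal D\ge c\varepsilon^5$. Apply Lemma 3.1(a). ∎

**Proposition 3.3.** There is $\gamma_1=\gamma_1(\beta)>0$ such that, for $n=2k$ and $n^{-1/2}\le\gamma\le\gamma_1$,

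$$
\Big|\log\mathbb P\big(\mu([\lambda_k,\lambda_{k+1}])\ge\gamma\big)+\alpha\gamma^2n^2\Big|\le\frac{C\gamma^2n^2}{\log(1/\gamma)}+Cn\log n .
$$

*Proof.* Write $\tau=1/\log(1/\gamma)$. Let

$$
f_0(z)=\big|\operatorname{Im}\big(z-\sqrt{z^2-1}\big)\big|,
$$

with the branch $\sqrt{z^2-1}\sim z$ at infinity. This function is $\frac12$-Hölder on $\mathbb C$, vanishes at infinity, and equals $\sqrt{(1-x^2)_+}$ on $\mathbb R$. The map $z-\sqrt{z^2-1}$ sends $\mathbb C\setminus[-1,1]$ conformally onto the punctured unit disc, so $\int|\nabla f_0|^2=\pi$.

*Upper bound.* If $\gamma_1$ is small, Lemma 3.2 lets us discard the event $\Delta>1/8$. On its complement, $(\lambda_k,\lambda_{k+1})\subset Q([3/8,5/8])$. If this gap has $\mu$-mass at least $\gamma$, it contains one of the at most $n^2$ intervals

$$
I=\big(Q(j/n^2),\,Q(j/n^2+\gamma-n^{-2})\big)\subset Q([3/8,5/8]),\qquad j\in\mathbb Z .
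$$

Fix such an interval $I=(x_0-r,x_0+r)$, and suppose it contains no particle. Let $f(z)=f_0((z-x_0)/r)$. Then $\int f\,dL=0$. Since $r\ge c\gamma^3$ and $h\le\gamma^{10}$,

$$
\int f\,d\tilde L\le C\sqrt{h/r}\le C\gamma^2.
$$

By Lemma 2.2(iii), $\int f\,d\mu=\gamma(\pi/4+O(\tau))$. Since $\int|\nabla f|^2=\pi$, inequality (1.3) gives

$$
\mathcal D\ge\gamma^2(\pi^2/8-C\tau).
$$

Lemma 3.1(a) and a union bound over $I$ give the upper bound.

*Lower bound.* Consider the probability densities

$$
u=\tfrac12\mathbf 1_{[-1,1]},\qquad b(x)=\tfrac12\Big(\frac{|x|}{\sqrt{x^2-1}}-1\Big)\mathbf 1_{|x|>1}.
$$

The function $f_0$ is harmonic off $\mathbb R$, and its normal derivative jumps by $4(b-u)$ across $\mathbb R$. Thus $U^{b-u}+\frac\pi2f_0$ is harmonic on $\mathbb C$. It vanishes at infinity, so it is zero. Therefore

$$
\mathcal E(b-u)=\frac\pi2\int f_0\,u\,dx=\frac{\pi^2}8.\tag{3.3}
$$

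The bilinear form associated with $\mathcal E$ is bounded in the norm

$$
\|q\|_*=\|q\|_{3/2}+\int|q(x)|\log(2+|x|)\,dx .
$$

Indeed, $|\log|x-y||\le\log_+\frac1{|x-y|}+\log(2+|x|)+\log(2+|y|)$, and the first term is handled by Hölder's inequality.

Let $b_R$ be $b$ conditioned on $[-R,R]$, where $R=\gamma^{-1/2}$. We have $\|b\|_*<\infty$ and $b(x)=O(x^{-2})$ at infinity. Hence $\|b_R-b\|_*\le C(\log R)/R\le C\tau$.

Now take

$$
I=\big[Q(\tfrac{1-\gamma}2),Q(\tfrac{1+\gamma}2)\big]=[x_0-r,x_0+r],\qquad v(x)=\frac r\gamma\,\rho(x_0+rx)\mathbf 1_{|x|\le1}.
$$

By Lemma 2.2(iii), $\|v-u\|_*\le C\tau$.

Define $\mu^*$ by removing $\mu|_I$ from $\mu$ and adding $\gamma$ times the image of $b_R$ under $x\mapsto x_0+rx$. This probability measure has the following properties.

- It is supported in $[-1,1]$, because $Rr\le C\sqrt\gamma$.
- It gives no mass to $I$, and mass exactly $1/2$ to each side of $I$.
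- Its density is bounded in $L^{3/2}$, because $\gamma r^{-1/3}\le C$.

The energy of a measure of mass zero is invariant under affine maps. So (3.3) gives

$$
\mathcal E(\mu^*-\mu)=\gamma^2\mathcal E(b_R-v)=\gamma^2(\pi^2/8+O(\tau)).
$$

Apply Lemma 3.1(b), with $k$ of the densities equal to twice the left half of $\mu^*$ and the other $k$ equal to twice its right half. Every resulting configuration has $I\subset[\lambda_k,\lambda_{k+1}]$, and the lower bound follows. ∎

## 4. Passing to all scales

We return to $N$ particles and fix $i$. For $1\le k\le\min\{i,N-i\}$, define

$$
B_k=\{i-k+1,\dots,i+k\},\qquad\mathcal F_k=\sigma(\lambda_p:p\notin B_k),\qquad J_k=J\cap(\lambda_{i-k},\lambda_{i+k+1}),
$$

with $\lambda_0=-\infty$ and $\lambda_{N+1}=+\infty$. Given $\mathcal F_k$, the particles indexed by $B_k$ form a $2k$-particle β-ensemble with potential

$$
V_k(x)=\frac N{2k}V(x)-\frac1k\sum_{p\notin B_k}\log|x-\lambda_p|,\qquad x\in J_k .
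$$

This potential is admissible, since $V$ grows at least linearly at an infinite end of $J$. So Sections 2 and 3 apply to it, with constants that do not depend on the conditioning.

Let $\mu_k$, $F_k$, $Q_k$ and $\Delta_k$ be the equilibrium measure, distribution function, quantile function and discrepancy of this block. Put

$$
\nu=N\mu,\qquad\nu_k=2k\mu_k,\qquad K_k=Q_k([1/8,7/8])\subset J_k .
$$

The next lemma is deterministic.

**Lemma 4.1.** If $J_k\subset\operatorname{supp}\mu$, then

$$
\Big|\frac{d\nu}{d\nu_k}-1\Big|\le C\,\frac{N\Delta+2k\Delta_k}{k}\quad\text{a.e. on }K_k,
$$

where $C$ is absolute.

*Proof.* Let $[a,b]=\operatorname{supp}\mu_k\subset J_k$, and consider

$$
\sigma=\nu_k+\sum_{p\notin B_k}\delta_{\lambda_p}-\nu,\qquad D(x)=\sigma((-\infty,x]).
$$

The measure $\sigma$ has mass zero and compact support. Adding and subtracting $\sum_{p\in B_k}\delta_{\lambda_p}$ shows that

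$$
|D|\le M:=N\Delta+2k\Delta_k.
$$

On $[a,b]$, both $2U^{\nu_k}+2kV_k$ and $2U^\nu+NV$ are constant. Their difference is $2U^\sigma$, because $V$ cancels. So $U^\sigma$ is constant on $[a,b]$.

In the upper half-plane, let

$$
\Phi(z)=\int\log(z-y)\,d\sigma(y)=\int\frac{D(y)}{z-y}\,dy .
$$

Its imaginary part is $-\pi$ times the Poisson integral of $D$, so $|\operatorname{Im}\Phi|\le\pi M$. Its real part is $-U^\sigma$, which is continuous up to $(a,b)$ by Lemma 2.2(i) and is constant there.

By Schwarz reflection, $\Phi$ extends holomorphically to the disc with diameter $(a,b)$, with $\operatorname{Im}\Phi(\bar z)=\operatorname{Im}\Phi(z)$. Since $D$ is continuous on $(a,b)$, we have $\operatorname{Im}\Phi=-\pi D$ there. The gradient estimate for bounded harmonic functions yields

$$
|D'(x)|\le\frac{CM}{\operatorname{dist}(x,\{a,b\})},\qquad x\in(a,b).
$$

On $(a,b)$, $D'$ is a.e. the density of $\nu_k-\nu$. By Lemma 2.2(i), points of $K_k$ satisfy $\operatorname{dist}(x,\{a,b\})\ge c(b-a)$, and the density of $\nu_k$ at such points is at least $ck/(b-a)$. Dividing gives the claim. ∎

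Let $i$ be in the $\delta$-bulk. For $1\le k\le\delta N/2$ and $0<\varepsilon<1$, let $\mathcal G(k,\varepsilon)$ be the event that

$$
(1-\varepsilon)\nu_k\le\nu\le(1+\varepsilon)\nu_k\ \text{ on }K_k,\qquad\Delta_k\le\frac\varepsilon8,\qquad J_k\subset Q\big([\tfrac\delta4,1-\tfrac\delta4]\big).
$$

**Proposition 4.2.** We have

$$
\mathbb P(\mathcal G(k,\varepsilon)^c)\le\exp\big(Ck\log(2k)-c\varepsilon^5k^2\big).
$$

On $\mathcal G(k,\varepsilon)$ we have $[\lambda_i,\lambda_{i+1}]\subset K_k$, and

$$
\big|\nu([\lambda_p,\lambda_q])-(q-p)\big|\le2\varepsilon k\qquad\text{whenever } i-\tfrac k2\le p<q\le i+\tfrac k2.\tag{4.1}
$$

*Proof.* Let $k_j=2^jk$ for $0\le j\le l$, where $l$ is maximal with $k_l\le\delta N/2$. Then $2k_l\le N\le4k_l/\delta$. Put $\varepsilon_j=c_1\varepsilon2^{-j/10}$, where $c_1\le\delta/4$ is a small constant depending on $\delta$. Consider the event

$$
\Omega=\{\Delta\le\varepsilon_l\}\cap\bigcap_{j=0}^l\{\Delta_{k_j}\le\varepsilon_j\}.
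$$

Lemma 3.2, applied conditionally on $\mathcal F_{k_j}$, gives

$$
\mathbb P(\Delta_{k_j}>\varepsilon_j)\le\exp\big(C2^jk\log(2^{j+1}k)-c\varepsilon^52^{3j/2}k^2\big)\le\exp(-2^{3j/2}Y),
$$

where $Y=c\varepsilon^5k^2-C'k\log(2k)$. The bound with $j=l$ also holds for $\mathbb P(\Delta>\varepsilon_l)$. If $Y\ge1$, summing gives $\mathbb P(\Omega^c)\le Ce^{-Y}$. If $Y<1$, the asserted probability bound is trivial.

We now show $\Omega\subset\mathcal G(k,\varepsilon)$. Work on $\Omega$. Let $j<l$ and $x\in J_{k_j}$. Between one quarter and three quarters of the particles of $B_{k_{j+1}}$ lie in $(-\infty,x]$. Hence $F_{k_{j+1}}(x)\in[1/8,7/8]$, and so

$$
K_{k_j}\subset J_{k_j}\subset K_{k_{j+1}}.
$$

In the same way, $J_k\subset J_{k_l}\subset Q([\delta/4,1-\delta/4])$.

Apply Lemma 4.1 to the block $B_{k_j}$ inside the ensemble indexed by $B_{k_{j+1}}$, and to $B_{k_l}$ inside the full ensemble. We obtain, a.e. on $K_k$,

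$$
\frac{d\nu_{k_{j+1}}}{d\nu_{k_j}}=1+O(\varepsilon_j)\quad(j<l),\qquad\frac{d\nu}{d\nu_{k_l}}=1+O(\varepsilon_l/\delta).
$$

Since $\sum_j\varepsilon_j\le Cc_1\varepsilon$, the product of these ratios lies in $[1-\varepsilon,1+\varepsilon]$ if $c_1$ is small. Thus $\mathcal G(k,\varepsilon)$ holds.

Finally, work on $\mathcal G(k,\varepsilon)$. On $[\lambda_i,\lambda_{i+1}]$ we have $|F_k-\frac12|\le\varepsilon/8$, so this interval lies in $K_k$. For $|p-i|\le k/2$ we have

$$
\Big|F_k(\lambda_p)-\frac{p-i+k}{2k}\Big|\le\frac\varepsilon8 .
$$

So for $p,q$ as in (4.1), $[\lambda_p,\lambda_q]\subset K_k$ and $|\nu_k([\lambda_p,\lambda_q])-(q-p)|\le\varepsilon k/2$. Comparing $\nu$ with $\nu_k$ gives (4.1). ∎

## 5. Proofs of the main results

### Proof of Theorem 1

(a) Since $s_i\le N$, we may assume that $g\le N$ and that $g$ is large. Take $k=\lfloor\delta g/2\rfloor\ge2$. On $\mathcal G(k,1/2)$, inequality (4.1) gives $s_i\le1+k<g$. Proposition 4.2 finishes the proof.

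(b) Take

$$
k=\lfloor g\sqrt m\rfloor,\qquad\varepsilon=m^{-1/10},\qquad\mathcal G=\mathcal G(k,\varepsilon).
$$

For $m_0$ large we have $k\le N/\sqrt m\le\delta N/2$. Since $m\le g$,

$$
k\log(2k)\le Cg^{3/2}\log g\le Cg^2/\log m.
$$

So Proposition 4.2 gives

$$
\mathbb P(\mathcal G^c)\le\exp(-cg^2\sqrt m).\tag{5.1}
$$

Let $\hat s=\nu_k([\lambda_i,\lambda_{i+1}])$. For $g'\in[g/2,2g]$, the number $\gamma=g'/(2k)$ is of order $m^{-1/2}$. Also $2k\gamma^2\ge cg/\sqrt m\ge1$. So Proposition 3.3 applies conditionally on $\mathcal F_k$, and almost surely

$$
\mathbb P(\hat s\ge g'\mid\mathcal F_k)=\exp\big(-\alpha g'^2+O(g^2/\log m)\big),\tag{5.2}
$$

with a deterministic implied constant.

On $\mathcal G$ we have $(1-\varepsilon)\hat s\le s_i\le(1+\varepsilon)\hat s$. Therefore

$$
\mathbb P\Big(\hat s\ge\frac g{1-\varepsilon}\Big)-\mathbb P(\mathcal G^c)\le\mathbb P(s_i\ge g)\le\mathbb P\Big(\hat s\ge\frac g{1+\varepsilon}\Big)+\mathbb P(\mathcal G^c).
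$$

For $m_0$ large, (5.1) and (5.2) show that $\mathbb P(\mathcal G^c)$ is less than half of each main term. Since $\varepsilon\le C/\log m$, the claim follows. ∎

### Proof of Corollary 2

Fix a small $\varepsilon>0$. On $\{\Delta\le\varepsilon\}$, the gap lies in $Q([i/N-\varepsilon,i/N+\varepsilon])$. The density $\rho$ is continuous and positive in the interior of its support. So on this event $|s_i/\tilde g_i-1|$ is bounded by a deterministic quantity that tends to $0$ with $\varepsilon$.

By Lemma 3.2, the complementary event has probability at most $e^{-c_\varepsilon N^2}$ for large $N$. This is negligible when $g=o(N)$. Apply Theorem 1(b) and let $\varepsilon\to0$.

If $V'$ is locally Hölder, then $V''(I)\le C|I|^a$ for some $a>0$ and all intervals $I$ in the support. The kernel $G$ has only a logarithmic singularity, so Lemma 2.1 shows that $\rho$ is continuous in the interior. ∎

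### Proof of Theorem 3

Put $n=\min\{i,N-i\}$. It suffices to prove that the logarithm of the probability is $-(\alpha+o(1))g^2$ along any sequence of data $(V,N,i,g)$ with $g\to\infty$ and $n/g\to\infty$. Call a sequence of events $A$ *negligible* if $g^{-2}\log\mathbb P(A)\to-\infty$.

Given $\mathcal F_n$, the block $B_n$ is an admissible ensemble whose middle gap is our gap. So Theorem 1 and Proposition 4.2 apply to it, with $\delta=1/2$ and with $\nu_n$ in place of $\nu$. In particular, $s=\nu_n([\lambda_i,\lambda_{i+1}])$ satisfies

$$
\log\mathbb P(s\ge tg)=-(\alpha t^2+o(1))g^2\quad\text{for each fixed }t>0.\tag{5.3}
$$

It remains to replace the random unfolding $\nu_n$ by a deterministic length.

**Step 1: a random local spacing.** Fix $\varepsilon\in(0,1/5)$ and let $k=g\lfloor\sqrt{\log(n/g)}\rfloor$. Then

$$
k/g\to\infty,\qquad k/n\to0,\qquad k/\log(n/k)=o(g).
$$

Let $\mathcal G$ be the event $\mathcal G(4k,\varepsilon/8)$ for the ensemble indexed by $B_n$. Its complement is negligible.

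On $\mathcal G$, the interval $I=[\lambda_{i-2k},\lambda_{i+2k}]$ lies in $Q_n([1/8,7/8])$, and $3k\le\nu_n(I)\le5k$. Put $d=|I|/\nu_n(I)$. By Lemma 2.2(iii), uniformly over intervals $I'\subset I$,

$$
|I'|=d\,\big(\nu_n(I')+o(g)\big).\tag{5.4}
$$

Combining this with (4.1), we get on $\mathcal G$

$$
\Big|\frac{\lambda_q-\lambda_p}{d\,(q-p)}-1\Big|\le\varepsilon\qquad\text{for } i-2k<p\le i-k,\quad i+k<q\le i+2k.\tag{5.5}
$$

**Step 2: concentration of $d$.** Let $d_*$ be a median of $d$ under $\mathbb P(\cdot\mid\mathcal G)$. Put

$$
A=\mathcal G\cap\{d\ge(1+4\varepsilon)d_*\},\qquad A'=\mathcal G\cap\{d\le d_*\}.
$$

Take $\lambda\in A$ and $\lambda'\in A'$, and let $r_{pq}=(\lambda_q-\lambda_p)/(\lambda_q'-\lambda_p')$. For the $k^2$ pairs in (5.5) we have $r_{pq}\ge1+\varepsilon$. By convexity of $V$,

$$
\log\frac{p_N((\lambda+\lambda')/2)}{\sqrt{p_N(\lambda)p_N(\lambda')}}\ge\beta\sum_{p<q}\log\frac{1+r_{pq}}{2\sqrt{r_{pq}}}\ge c\varepsilon^2k^2 ,
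$$

since every term of the sum is nonnegative.

As in [J], the Prékopa–Leindler inequality now gives $\mathbb P(A)\mathbb P(A')\le e^{-2c\varepsilon^2k^2}$. Since $\mathbb P(A')\ge1/4$, the event $A$ is negligible. The same argument applies to $\mathcal G\cap\{d\le d_*/(1+4\varepsilon)\}$. Hence $d=(1+O(\varepsilon))d_*$ outside a negligible event.

**Step 3: identification of $d_*$.** Apply (4.1) with parameters $(2g,\varepsilon/4)$. With probability tending to one,

$$
|\nu_n([\lambda_i,\lambda_{i+g}])-g|\le\varepsilon g.
$$

By (5.4) and Step 2, $\lambda_{i+g}-\lambda_i=(1+O(\varepsilon))gd_*$ with probability tending to one. Grünbaum's inequality then forces

$$
\mathbb E[\lambda_{i+g}-\lambda_i]=(1+O(\varepsilon))gd_*.
$$

Finally apply (5.4) to the gap itself. Up to negligible events,

$$
\{s\ge(1+C\varepsilon)g\}\subset\{\lambda_{i+1}-\lambda_i\ge\mathbb E[\lambda_{i+g}-\lambda_i]\}\subset\{s\ge(1-C\varepsilon)g\}.
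$$

Use (5.3) and let $\varepsilon\to0$. ∎

### Proof of Theorem 4

Here constants may also depend on $V$. Bounded values of $N$ are harmless in (1.1) and (1.2), since $0<d_i<\infty$ and $\mathbb P(g_i\ge g)\le e^{1-g}$. So for the equivalences we may take $N$ large.

Let $\Omega=\{\Delta\le\delta/2\}$. Then $\mathbb P(\Omega^c)\le e^{-cN^2}$. On $\Omega$ the gap lies in $Q([\delta/2,1-\delta/2])$, so Lemma 2.2(i) gives

$$
c(s_i/N)^3\le\lambda_{i+1}-\lambda_i\le Cs_i/N.\tag{5.6}
$$

**(1) ⇒ (2).** By Theorem 1(a) and (5.6), $\mathbb P(\lambda_{i+1}-\lambda_i\ge C/N)<1/e$ for large $C$. Grünbaum's inequality gives $d_i\le C/N$.

By Theorem 1(b), $\mathbb P(s_i\ge m_0)\ge c$. Under (1) we also have $\lambda_{i+1}-\lambda_i\ge cs_i/N$ on $\Omega$. Hence $d_i\ge c/N$.

**(2) ⇒ (3).** This is [J, Theorem 2.7], and it also follows from our results. For $g\le N$,

$$
\mathbb P(g_i\ge g)\le\mathbb P(s_i\ge cg)+\mathbb P(\Omega^c)\le Ce^{-cg^2}.
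$$

For $g\ge N$, log-concavity of the tail gives $\mathbb P(g_i\ge g)\le\mathbb P(g_i\ge N)^{g/N}\le e^{-cNg}$.

**(3) ⇒ (1).** For a large constant $M$, Theorem 1(b) gives

$$
\mathbb P(s_i\ge N/M)\ge e^{-CN^2/M^2}\ge2\,\mathbb P(\Omega^c).
$$

By (5.6), $\mathbb P(\lambda_{i+1}-\lambda_i\ge c_2)\ge e^{-CN^2}$ for some $c_2>0$. Comparing with (1.1) at $g=c_2/d_i$ shows that $d_i\ge c/N$ throughout the $\delta$-bulk.

Let $\delta<a<b<1-\delta$ and $X=\lambda_{\lfloor bN\rfloor}-\lambda_{\lfloor aN\rfloor}$. Then $\mathbb EX\ge c(b-a)-o(1)$. By Lemma 3.2, $X\to Q(b)-Q(a)$ in probability. By Grünbaum's inequality, $\mathbb EX$ has the same limit. Thus $Q(b)-Q(a)\ge c(b-a)$, which means that $\rho\le1/c$ a.e. on $Q([\delta,1-\delta])$.

**The examples.** If $V'$ is locally Hölder, then $\rho$ is continuous in the interior, as shown above. If $V=|x|$, then $V''=2\delta_0$. By Lemma 2.1, $\rho$ then diverges logarithmically at $0$, the centre of its support.

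**Quadratic growth.** In this case $\zeta(x)\ge cx^2$ for $|x|\ge R$, for some $R$. If $\lambda_{i+1}-\lambda_i\ge t\ge2R$, then at least $\delta N$ particles have modulus at least $t/2$. By Lemma 3.1(a), for every $N\ge2$,

$$
\mathbb P(\lambda_{i+1}-\lambda_i\ge t)\le\exp(CN\log N-cN^2t^2).
$$

Take $t=gd_i\ge cg/N$. This gives $\mathbb P(g_i\ge g)\le e^{-cg^2}$ for $g\ge MN$, where $M$ is a large constant. For $g\le MN$, use (1.1). ∎

### Proof of Theorem 5

Fix $t>0$ and let $g=t\sqrt{(\log N)/\alpha}$. By Theorem 1(b), $\mathbb P(s_i\ge g)=N^{-t^2+o(1)}$ uniformly for $aN\le i\le bN$. If $t>1$, a union bound gives $\mathbb P(\max s_i\ge g)\to0$.

Now let $t<1$. Take $k$ and $\varepsilon$ as in the proof of Theorem 1(b); here $m=g$. Choose $M\ge cN/k=N^{1-o(1)}$ indices $i_1,\dots,i_M$ in $[aN,bN]$ whose blocks $B_k$ are disjoint. Let

$$
A_j=\{s_{i_1}<g,\dots,s_{i_j}<g\},
$$

with $A_0$ the whole space.

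The event $A_{j-1}$ is determined by the particles outside the $j$-th block. If $s_{i_j}<g$, then either $\hat s<g/(1-\varepsilon)$ for that block, or its event $\mathcal G$ fails. So (5.1) and (5.2) give

$$
\mathbb P(A_j)\le(1-p)\,\mathbb P(A_{j-1})+q,\qquad p=N^{-t^2+o(1)},\quad q=e^{-cg^{5/2}}.
$$

Iterating, $\mathbb P(A_M)\le e^{-pM}+q/p$. This tends to $0$, because $pM\to\infty$ and $q$ decays faster than any power of $N$. Since $\alpha^{-1/2}=4/(\pi\sqrt\beta)$, the theorem follows. ∎
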